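\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hd}{\hat d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\title{Profinite rank of finite covers of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of generators of the profinite completion of a hyperbolic 3-manifold group drops by at most one in a finite cover. The bound is sharp, and the proof also applies to groups of positive deficiency. This settles the profinite form of a conjecture of P.~Shalen \cite[Conjecture 4.2]{Sh}, and the conjecture itself for every manifold whose rank is attained by a finite quotient.
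\end{abstract}

\maketitle

Let $M$ be a compact orientable hyperbolic 3-manifold and $\widetilde M$ a finite cover of $M$. The rank $d(G)$ of a group $G$ is the least number of elements that generate it. An example of Reid \cite{Re} shows that $d(\pi_1\widetilde M)$ can be smaller than $d(\pi_1M)$. Shalen \cite[Conjecture 4.2]{Sh} conjectured that the loss is never more than one:
$$d(\pi_1\widetilde M)\ge d(\pi_1M)-1.$$
The conjecture is also among the open problems of \cite{AFW}. It is supported by the following facts:
\begin{enumerate}
\item The first Betti number does not drop in a finite cover, by transfer.
\item The inequality holds for cyclic regular covers, as observed by Casson \cite[Section 4]{Sh}.
\item If $M$ is closed and $\pi_1\widetilde M$ is generated by $k$ elements, then $H_1(M;\F_p)$ has dimension at most $k+1$ for every prime $p$. This is due to Shalen and Wagreich \cite[Proposition 1.1]{SW}.
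\item If $M$ is closed and $\dim H_1(M;\F_p)\ge3$, then this dimension drops by at most one in any finite cover. This refinement is due to Agol, Culler and Shalen \cite[Corollary 7.3]{ACS}.
\end{enumerate}
The last two results bound the ranks of the elementary abelian quotients of $\pi_1M$. We obtain the same bound for all finite quotients.

\begin{definition}
The \textit{profinite rank} $\hd(G)$ of a finitely generated group $G$ is the maximum of $d(F)$ over all finite quotients $F$ of $G$.
\end{definition}

Thus $\hd(G)$ is the least number of topological generators of the profinite completion of $G$, and
$$\dim H_1(G;\F_p)\le \hd(G)\le d(G).$$

We work in the class $\D$ consisting of the fundamental groups of closed orientable 3-manifolds and of finite connected 2-complexes of non-positive Euler characteristic. It contains the group of every compact orientable 3-manifold and every group of positive deficiency, see Section~\ref{class}. Our main theorem is the following.

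\begin{theorem}\label{main}
Let $G$ be a group in $\D$ and $H\le G$ a subgroup of finite index. Then
$$\hd(G)\le\max\{\hd(H),2\}+1.$$
\end{theorem}

The group of a finite volume hyperbolic 3-manifold is residually finite and non-abelian, so its profinite rank is at least two. This gives the following consequence.

\begin{corollary}\label{Cmain}
Let $M$ be an orientable hyperbolic 3-manifold of finite volume, possibly with geodesic boundary, and let $\widetilde M$ be a finite cover of $M$. Then
$$d(\pi_1\widetilde M)\ \ge\ \hd(\pi_1\widetilde M)\ \ge\ \hd(\pi_1M)-1.$$
In particular, if some finite quotient of $\pi_1M$ has the same rank as $\pi_1M$, then Shalen's conjecture holds for all finite covers of $M$.
\end{corollary}

\begin{remark}
The rank of a residually finite group can exceed its profinite rank. We do not prove Shalen's conjecture for manifolds with $d(\pi_1M)>\hd(\pi_1M)$. Corollary~\ref{Cmain} does show that a counterexample can never be certified by a finite quotient, in particular not by homology with twisted finite coefficients.
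\end{remark}

A finite group can need many generators for two reasons: it has a module with many cocycles, or it has many equivalent non-abelian chief factors. Cocycles in characteristic $p$ may vanish on $H$, so the first obstruction does not simply restrict to $H$. We show that a cocycle that vanishes on $H$ produces untwisted homology in an intermediate subgroup. For the second obstruction we compare the order of the image of $H$ with the growth of mod 2 homology. The proof uses several results that depend on the classification of finite simple groups; they are stated in Theorems~\ref{AG}, \ref{crown} and \ref{simple}.

In Section~\ref{sharp} we show that the bound is attained and that it fails for Kleinian groups with torsion. Section~\ref{free} contains an application to free subgroups and volume.

\section{Description of the class $\D$}\label{class}

In this section we isolate the one property of groups in $\D$ that we need. All manifolds and complexes are connected.

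Passing to covering spaces shows that $\D$ is closed under taking subgroups of finite index. A presentation with more generators than relators gives a 2-complex with $\chi\le0$, so groups of positive deficiency lie in $\D$. Let $M$ be a compact orientable 3-manifold. Capping off boundary spheres does not change $\pi_1M$. If some boundary remains, then the capped manifold collapses to a 2-complex and has $\chi=\frac12\chi(\partial)\le 0$. Hence $\pi_1M\in\D$.

By a \textit{module} for $G$ we mean a finite left $\F_pG$-module $V$, for some prime $p$. Dimensions are taken over $\F_p$, and $V^*$ is the dual module. Let $Z^1(G,V)$ be the space of cocycles, that is, of maps $u:G\to V$ with $u(gg')=u(g)+gu(g')$. We put
$$z^1(G,V):=\dim Z^1(G,V),\qquad h^i(G,V):=\dim H^i(G,V),\qquad b_p(G):=h^1(G,\F_p)$$
and
$$\delta(G,V):=z^1(G,V)-\dim V=h^1(G,V)-h^0(G,V).$$
Note that $\delta(G,\F_p)=b_p(G)-1$. If $U\le G$ has finite index, then Shapiro's lemma gives
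\begin{equation}\label{shapiro}
\delta(U,V)=\delta(G,V\otimes\F_p[G/U]).
\end{equation}

\begin{lemma}\label{basic}
Let $G$ be a finitely generated group with $\hd(G)\le d$ and let $V$ be a module. Then the following hold:
\begin{enumerate}
\item $z^1(G,V)\le z^1(G,X)+z^1(G,V/X)$ for every submodule $X$.
\item $z^1(G,V)\le d\cdot\dim V$.
\item $b_p(U)\le (d-1)\,|G:U|+1$ for every subgroup $U$ of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $Z^1(G,\cdot)$ is left exact.

A cocycle defines a homomorphism from $G$ to the finite group $V\rtimes GL(V)$, and there are only finitely many cocycles. So they all factor through one finite quotient of $G$. They are determined by their values on $d$ generators of this quotient, which proves (2).

(3) follows from (2) and (\ref{shapiro}).
\end{proof}

The next lemma bounds $\delta(G,V)$ from below in terms of any subquotient of $V$.

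\begin{lemma}\label{sandwich}
Let $G\in\D$ and let $X\subseteq Y\subseteq V$ be modules. Then
$$\delta(G,V)\ \ge\ \delta(G,Y/X)-h^0(G,V/Y)-h^0(G,X^*).$$
\end{lemma}

\begin{proof}
For any finitely generated group the exact sequence
$$0\to H^0(G,Y)\to H^0(G,V)\to H^0(G,V/Y)\to H^1(G,Y)\to H^1(G,V)$$
shows that
\begin{equation}\label{half}
\delta(G,V)\ge\delta(G,Y)-h^0(G,V/Y).
\end{equation}
It remains to show that $\delta(G,Y)\ge\delta(G,Y/X)-h^0(G,X^*)$.

Suppose first that $G=\pi_1M$ with $M$ closed and orientable. For any module $T$ and $i=0,1$ we have $H^i(M;T)=H^i(G,T)$, and Poincar\'e duality gives $\dim H^{3-i}(M;T)=h^i(G,T^*)$. As $\chi(M)=0$ it follows that $\delta(G,T)=\delta(G,T^*)$. Now apply (\ref{half}) to the submodule $(Y/X)^*$ of $Y^*$, which has quotient $X^*$.

Suppose now that $G=\pi_1C$ for a finite 2-complex $C$ with $\chi(C)\le0$. Then
$$\delta(G,T)=\dim H^2(C;T)-\chi(C)\dim T$$
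for any module $T$. The map $H^2(C;Y)\to H^2(C;Y/X)$ is surjective since $C$ has no 3-cells. Thus $\delta(G,Y)\ge\delta(G,Y/X)$.
\end{proof}

\section{Affine actions}\label{affine}

A cocycle $u\in Z^1(G,W)$ defines an action of $G$ on the set $W$ by the affine maps $x\mapsto gx+u(g)$. The stabilizer of $0$ is the subgroup on which $u$ vanishes. In this section we estimate the cohomology of such stabilizers by applying Lemma~\ref{sandwich} to permutation modules.

We begin with actions whose linear part is scalar. For a homomorphism $\lambda:G\to\F_p^\times$ we write $\F_p(\lambda)$ for the corresponding one-dimensional module. The filtration in the following proof is a standard tool for estimating the homology of elementary abelian covers; compare \cite{SW,La,Yu}.

\begin{lemma}\label{scalar}
Let $G\in\D$ act on $E=\F_p^c$ by maps $x\mapsto\lambda(g)x+u(g)$, where $\lambda:G\to\F_p^\times$ is a possibly trivial homomorphism. Suppose that $\ker\lambda$ acts transitively, and let $U$ be the stabilizer of $0$. Let $r_j$ be the coefficient of $t^j$ in $(1+t+\dots+t^{p-1})^c$. Put $\varepsilon=1$ if $\lambda^2=1$ and $\varepsilon=0$ otherwise. Then for $0\le j\le c(p-1)$ we have
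$$\delta\big(U,\F_p(\lambda^{1-j})\big)\ \ge\ r_j\,\delta\big(G,\F_p(\lambda)\big)-r_{j-1}-\varepsilon\, r_{j+1}.$$
\end{lemma}

\begin{proof}
The permutation module $\F_p[G/U]$ is the group algebra $R$ of the additive group $E$. We have
$$R\cong\F_p[y_1,\dots,y_c]/(y_1^p,\dots,y_c^p),$$
and the augmentation ideal is $I=(y_1,\dots,y_c)$. Thus $\dim I^j/I^{j+1}=r_j$.

An element $g\in G$ acts on $R$ by the ring automorphism induced by the scalar $\lambda(g)$, followed by multiplication by $[u(g)]\in1+I$. Since $[ax]-1\equiv a([x]-1)$ modulo $I^2$, the element $g$ preserves $I^j$ and acts on $I^j/I^{j+1}$ as the scalar $\lambda(g)^j$.

The group $\ker\lambda$ acts through the multiplications by all elements of $E$. So its coinvariants on $I^{j+1}$ are $I^{j+1}/I^{j+2}$, and its invariants in $R/I^j$ are the elements annihilated by $I$. A non-zero homogeneous element of $R$ of degree less than $c(p-1)$ is not annihilated by $I$. Hence for $j\ge1$ these invariants are $I^{j-1}/I^j$.

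Let $V$, $Y$ and $X$ be the tensor products of $\F_p(\lambda^{1-j})$ with $R$, $I^j$ and $I^{j+1}$. By the above, $Y/X\cong\F_p(\lambda)^{r_j}$ and $h^0(G,V/Y)=r_{j-1}$. Moreover $h^0(G,X^*)$ is the dimension of the $G$-coinvariants of $X$. As $G$ acts by $\lambda^2$ on the coinvariants of $\ker\lambda$, this dimension is $\varepsilon r_{j+1}$. The claim follows from Lemma~\ref{sandwich} and (\ref{shapiro}).
\end{proof}

For trivial $\lambda$ we recover estimates of a known type. In particular, part (3) below is \cite[Corollary 7.3]{ACS} in the case of closed 3-manifolds. We include the proof since we need it for the whole class $\D$.

\begin{corollary}\label{growth}
Let $G\in\D$ and let $U\le G$ have finite index. Then the following hold:
\begin{enumerate}
\item If $U$ is normal and $G/U\cong(\Z/p)^2$, then $b_p(U)\ge p\,(b_p(G)-3)+3$.
\item If $U$ is normal and $G/U\cong(\Z/2)^c$ with $c\ge8$ even, then $b_2(U)\ge2^c+1$.
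\item If $b_p(G)\ge3$, then $b_p(U)\ge b_p(G)-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2) we let $G$ act on $G/U$ by translations. Lemma~\ref{scalar} then reads
$$b_p(U)-1\ge r_j\,(b_p(G)-1)-r_{j-1}-r_{j+1}.$$

(1) Take $j=p-1$. Then $r_j=p$ and $r_{j-1}=r_{j+1}=p-1$.

(2) Take $j=c/2$. As $b_2(G)\ge c$ we obtain
$$b_2(U)-1\ge(c-3)\binom{c}{c/2}\ge\frac{c-3}{\sqrt{2c}}\,2^c\ge2^c.$$

(3) We argue by induction on $|G:U|$. There is nothing to show if the restriction $\Hom(G,\F_p)\to\Hom(U,\F_p)$ has a kernel of dimension at most one. Otherwise $U$ lies in a normal subgroup $G_1$ with $G/G_1\cong(\Z/p)^2$. By (1) we have $b_p(G_1)\ge b_p(G)\ge 3$, and the induction hypothesis applies to $U\le G_1$.
\end{proof}

We now turn to arbitrary simple modules, for which we use the following result \cite[Theorem A]{AG}.

\begin{theorem}[Aschbacher--Guralnick]\label{AG}
If $W$ is a faithful simple module for a finite group $Q$, then $h^1(Q,W)<\dim W$.
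\end{theorem}

\begin{lemma}\label{stabilizer}
Let $G\in\D$ and let $W$ be a non-trivial simple module. Let $K$ be the kernel of $G\to GL(W)$, let $u\in Z^1(G,W)$ be non-zero and put $U=\{g\in G\mid u(g)=0\}$. Then the following hold:
\begin{enumerate}
\item If $u|_K\ne0$, then $b_p(U)\ge h^1(G,W)-\dim\End_G(W)$.
\item If $u|_K=0$ and no non-zero homomorphism $G\to\F_p$ vanishes on $U$, then $b_p(U)\ge h^1(G,W)-\dim W+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O\subseteq W$ be the orbit of $0$ under the affine action defined by $u$. Put $V:=\F_p[O]=\F_p[G/U]$ and let $Y\subseteq V$ consist of the sums $\sum a_x[x]$ with $\sum a_x=0$. The map
$$Y\to W,\qquad \sum a_x[x]\mapsto\sum a_xx$$
is equivariant for the linear action on $W$. It is non-zero since $O\ne\{0\}$, so it is surjective. Let $X$ be its kernel.

We identify $V^*$ with the space $\Fun(O)$ of functions $O\to\F_p$. The annihilator of $X$ is the space $A$ of restrictions to $O$ of affine functions on $W$. Thus $X^*=\Fun(O)/A$, and the quotient of $A$ by the constants is $W^*$. We have $V/Y=\F_p$ and $\delta(G,W)=h^1(G,W)$, so Lemma~\ref{sandwich} gives
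\begin{equation}\label{quadratic}
b_p(U)\ge h^1(G,W)-h^0\big(G,\Fun(O)/A\big).
\end{equation}
It remains to bound the last term.

(1) The restriction $u|_K$ is a homomorphism, and $u(gkg^{-1})=gu(k)$ for $k\in K$. So $u(K)$ is a non-zero submodule and therefore equals $W$. Hence $O=W$, and $K$ acts through the group of all translations.

Let $\varphi\in\Fun(W)$ represent an invariant element of $\Fun(W)/A$. Then $x\mapsto\varphi(x+v)-\varphi(x)$ is affine for every $v\in W$. It follows that
$$B_\varphi(v,w):=\varphi(x+v+w)-\varphi(x+v)-\varphi(x+w)+\varphi(x)$$
is independent of $x$ and linear in $w$. By symmetry it is bilinear. The form $B_\varphi$ depends linearly on $\varphi$ and vanishes exactly when $\varphi\in A$.

If $\gamma$ is the affine map by which $g\in G$ acts, then $B_{\varphi\circ\gamma}(v,w)=B_\varphi(gv,gw)$. As $\varphi\circ\gamma-\varphi\in A$, the form $B_\varphi$ is $G$-invariant. So the invariants of $\Fun(W)/A$ embed in $\Hom_G(W,W^*)$. Since $W$ is simple, this space has dimension $0$ or $\dim\End_G(W)$.

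(2) In this case $K$ acts trivially on $O$, so that
$$0\to W^*\to\Fun(O)/\F_p\to\Fun(O)/A\to0$$
is an exact sequence of modules for $G/K$. We claim that the middle term has no non-zero invariants.

Suppose that $g\varphi-\varphi$ is a constant $\alpha(g)$ for every $g\in G$. Then $\alpha:G\to\F_p$ is a homomorphism, and evaluation at $0$ shows that it vanishes on $U$. By hypothesis $\alpha=0$. So $\varphi$ is invariant and hence constant, which proves the claim.

Therefore the invariants of $\Fun(O)/A$ embed in $H^1(G/K,W^*)$. By Theorem~\ref{AG} this space has dimension at most $\dim W-1$.
\end{proof}

\section{Counting cocycles}\label{cocycles}

If $\hd(G)\le d+1$, then $z^1(G,V)\le(d+1)\dim V$ for all $V$ by Lemma~\ref{basic}(2). In this section we prove this consequence of Theorem~\ref{main} directly.

\begin{proposition}\label{modules}
Let $G\in\D$ and let $H\le G$ be a subgroup of finite index with $\hd(H)\le d$, where $d\ge2$. Then
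$$z^1(G,V)\le(d+1)\dim V$$
for every module $V$.
\end{proposition}

\begin{proof}
We have $b_p(H)\le d$. By Corollary~\ref{growth}(3) this implies that
\begin{equation}\label{star}
b_p(U)\le d+1\quad\text{whenever } H\le U\le G.\tag{$\ast$}
\end{equation}

We argue by induction on $|G:H|$; for $G=H$ the claim is contained in Lemma~\ref{basic}(2). By Lemma~\ref{basic}(1) we may assume that $V=W$ is simple. If $W$ is trivial, the claim is (\ref{star}) with $U=G$. So let $W$ be non-trivial, put $n:=\dim W$ and $h:=h^1(G,W)$, and suppose that $z^1(G,W)>(d+1)n$. This means that
$$h>dn.$$
Let $Z$ be the space of cocycles $G\to W$ that vanish on $H$. As $z^1(H,W)\le dn$ we have
$$\dim Z>n.$$
Let $K$ be the kernel of $G\to GL(W)$.

We first show that no non-zero homomorphism $G\to\F_p$ vanishes on $H$. Otherwise $H$ lies in a normal subgroup $G_1$ of index $p$. The fixed space $W^{G_1}$ is a submodule. It is not all of $W$, because $\Z/p$ has no non-trivial simple module in characteristic $p$. So $W^{G_1}=0$. A cocycle that vanishes on the normal subgroup $G_1$ takes values in $W^{G_1}$ and is therefore zero. Hence $z^1(G,W)\le z^1(G_1,W)$, and the right side is at most $(d+1)n$ by the induction hypothesis. This contradicts our assumption.

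\medskip\textbf{Case 1: $n\ge2$.} Choose a non-zero $u\in Z$ and let $U\ge H$ be the subgroup on which it vanishes. Put $e:=\dim\End_G(W)$. Both $W$ and $H^1(G,W)$ are vector spaces over the field $\End_G(W)$. So $e$ divides $n$ and $h$, and $h\ge dn+e$.

If $u|_K\ne0$, then Lemma~\ref{stabilizer}(1) gives
$$b_p(U)\ge dn\ge2d.$$
If $u|_K=0$, then Lemma~\ref{stabilizer}(2) applies by the previous paragraph and gives
$$b_p(U)\ge(d-1)n+2\ge2d.$$
As $2d\ge d+2$, both inequalities contradict (\ref{star}).

\medskip\textbf{Case 2: $n=1$.} Now $W=\F_p(\lambda)$ with $\lambda\ne1$, so $p\ge3$ and $K=\ker\lambda$. We have $h\ge d+1$ and $\dim Z\ge2$.

The coboundaries form a one-dimensional space, and a non-zero coboundary vanishes precisely on $K$. Conversely, a cocycle that vanishes on $K$ is a coboundary, since $|G:K|$ is prime to $p$. Thus if $u_1,\dots,u_c\in Z$ are linearly independent modulo coboundaries, then their restrictions to $K$ are linearly independent homomorphisms. In the affine action on $\F_p^c$ defined by $(u_1,\dots,u_c)$ the group $K$ is then transitive, so Lemma~\ref{scalar} applies. The stabilizer $U$ of $0$ contains $H$.

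Put $U_0:=U\cap K$. As $G=KU$, the quotient $U/U_0\cong\lambda(G)$ is a non-trivial cyclic group of order dividing $p-1$. So $\F_p[U/U_0]$ has $\F_p\oplus\F_p(\lambda)$ as a direct summand, and Shapiro's lemma gives
\begin{equation}\label{eigen}
b_p(U_0)\ge b_p(U)+\delta\big(U,\F_p(\lambda)\big).
\end{equation}

\smallskip\textbf{Case 2(a): $H\le K$.} Take $c=1$ and any $u_1\in Z$ that is not a coboundary. Then $r_0=r_1=r_2=1$. Lemma~\ref{scalar} with $j=0$ and $j=1$ gives
$$\delta\big(U,\F_p(\lambda)\big)\ge h-1\qquad\text{and}\qquad b_p(U)\ge h-1.$$
By (\ref{eigen}) we get $b_p(U_0)\ge2h-2\ge2d$. As $H\le U_0$, this contradicts (\ref{star}).

\smallskip\textbf{Case 2(b): $H\not\le K$.} Then $Z$ contains no non-zero coboundary, so we can take $c=2$. We have $r_0=1$, $r_1=2$, $r_2=3$ and $r_3\le4$. Lemma~\ref{scalar} with $j=1$ gives
$$b_p(U)\ge2h-3\varepsilon.$$
If $\lambda^2\ne1$, then $b_p(U)\ge 2d+2$, contradicting (\ref{star}).

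Suppose that $\lambda^2=1$. Then Lemma~\ref{scalar} with $j=2$ gives $\delta(U,\F_p(\lambda))\ge3h-6$, and (\ref{eigen}) yields
$$b_p(U_0)\ge5h-9\ge5d-4.$$
As $H\cap K\le U_0$, Corollary~\ref{growth}(3) implies that $b_p(H\cap K)\ge5d-5$. On the other hand $H\cap K$ has index two in $H$, so $b_p(H\cap K)\le2d-1$ by Lemma~\ref{basic}(3). This is impossible for $d\ge2$.
\end{proof}

\section{Proof of the main theorem}

We first state the results on finite groups that we need. Let $L$ be a finite group with a unique minimal normal subgroup $N$. The \textit{crown-based power} $L_k$ is the group
$$L_k:=\{(l_1,\dots,l_k)\in L^k\mid l_1N=\dots=l_kN\}.$$
Let $\Gamma_L$ be the group of automorphisms of $L$ that induce the identity on $L/N$.

\begin{theorem}[Dalla Volta--Lucchini, Detomi--Lucchini]\label{crown}
Let $m\ge2$ and let $F$ be a finite group with $d(F)>m$ all of whose proper quotients are generated by $m$ elements. Suppose that $F$ has no abelian minimal normal subgroup. Then $F\cong L_k$, where $L$ has a unique minimal normal subgroup $N$, which is non-abelian, and
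$$k>\frac{|N|^m}{2\,|\Gamma_L|}.$$
\end{theorem}

This combines the following statements, which are also collected in \cite[Section 2]{Tr}. By \cite[Theorem 1.4]{DVL} the group $F$ is a crown-based power $L_k$, and $k\ge2$ by \cite{LM}, so that $d(L)\le m$. By \cite[Theorem 2.7]{DVL} we have $d(L_k)\le m$ if and only if $k\le P|N|^m/|\Gamma_L|$. Here $P$ is the probability that $m$ elements generate $L$, given that they generate $L/N$. Finally $P\ge53/90>1/2$ by \cite{DL}.

\begin{theorem}\label{simple}
Let $S$ be a non-abelian finite simple group. Then the following hold:
\begin{enumerate}
\item[(i)] $S$ has at most $|S|^{0.41}$ conjugacy classes.
\item[(ii)] $|\Out(S)|\le\log_2|S|$.
\item[(iii)] $S$ contains a subgroup isomorphic to $(\Z/2)^2$.
\end{enumerate}
\end{theorem}

Part (i) is due to Fulman and Guralnick \cite{FG}. Part (ii) is read off from the orders of the simple groups and of their outer automorphism groups, see \cite{Ko}. Part (iii) is classical: a Sylow 2-subgroup of $S$ is non-trivial and is neither cyclic nor generalized quaternion.

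\begin{lemma}\label{count}
Let $L$ be a finite group whose unique minimal normal subgroup is $N=S^n$, with $S$ non-abelian simple, and let $d\ge2$. Then the following hold:
\begin{enumerate}
\item $|\Gamma_L|\le n\,|N|\,|\Out(S)|$.
\item Every subgroup $T$ of $L_k$ that is generated by $d$ elements satisfies
$$|T|\le|L|\cdot|N|^t,\qquad\text{where } t:=0.27\,|N|^{d-0.59}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This bound is well known. The centralizer of $N$ in $L$ is trivial, so both $L$ and $\Gamma_L$ embed in $\Aut(N)$. The group $\Gamma_L/N$ centralizes $L/N$ in $\Out(N)=\Out(S)\wr\Sym(n)$, and $L/N$ permutes the $n$ factors transitively. So the image of $\Gamma_L/N$ in $\Sym(n)$ is semiregular and has order at most $n$. An element of the kernel lies in $\Out(S)^n$ and is determined by its first coordinate.

(2) Fix $d$ generators of $T$. Their $i$-th coordinates form a tuple $\tau_i\in L^d$. All the $\tau_i$ lie in one product $\Omega$ of $d$ cosets of $N$, on which $N$ acts by simultaneous conjugation. If $\tau_i$ and $\tau_j$ lie in the same orbit, then the $i$-th and $j$-th projections $T\to L$ have the same kernel. Thus $T$ embeds in $L_s$, where $s$ is the number of orbits of $N$ on $\Omega$. It suffices to show that $s\le t$.

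An element $x\in N$ centralizes either no element or exactly $|C_N(x)|$ elements of a given coset of $N$. By the orbit counting lemma,
$$s\le\frac1{|N|}\sum_{x\in N}|C_N(x)|^d=|N|^{d-1}\sum_{\mathcal C}|\mathcal C|^{1-d}\le|N|^{d-1}\sum_{\mathcal C}\frac1{|\mathcal C|},$$
where $\mathcal C$ runs over the conjugacy classes of $N$. The last sum equals $\sigma^n$, where $\sigma$ is the corresponding sum for $S$.

Every non-trivial class of $S$ has at least $10$ elements. Indeed, by Burnside's theorem its size is not a prime power. A class of size $6$ would embed $S$ in $\Sym(6)$, but $A_5$ and $A_6$ have no such class. By Theorem~\ref{simple}(i), and since $|S|^{0.41}\ge60^{0.41}>5.35$, we obtain
$$\sigma\le1+\frac{|S|^{0.41}-1}{10}\le0.27\,|S|^{0.41}.$$
Hence $\sigma^n\le0.27\,|N|^{0.41}$ and $s\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $d:=\max\{\hd(H),2\}$ and $m:=d+1$. Suppose that $G$ has a finite quotient $F$ with $d(F)>m$, and choose such an $F$ of least order. Then every proper quotient of $F$ is generated by $m$ elements.

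\medskip\textbf{Case 1: $F$ has an abelian minimal normal subgroup $N$.} Then $N$ is a simple module for $G$. We count complements, following Gasch\"utz \cite{Ga}.

Choose $x_1,\dots,x_m\in F$ that generate $F$ modulo $N$. Each of the $|N|^m$ tuples in $Nx_1\times\dots\times Nx_m$ generates a proper subgroup $T$ with $TN=F$. The intersection $T\cap N$ is normal in $F$ and different from $N$, so $T$ is a complement of $N$. A complement contains only one of these tuples. Hence $N$ has at least $|N|^m$ complements, and therefore
$$z^1(F/N,N)\ge m\dim N.$$
Writing $F=N\rtimes T$, the projection to $N$ is a further cocycle on $F$, and it does not vanish on $N$. Thus $z^1(G,N)\ge z^1(F,N)>m\dim N$. This contradicts Proposition~\ref{modules}.

\medskip\textbf{Case 2: $F$ has no abelian minimal normal subgroup.} By Theorem~\ref{crown} we may identify $F$ with $L_k$, where $L$ has the unique minimal normal subgroup $N=S^n$ and $S$ is non-abelian simple. Put
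$$\ell:=\log_2|N|,\qquad c:=2nk.$$
Theorem~\ref{crown}, Lemma~\ref{count}(1) and Theorem~\ref{simple}(ii) give
\begin{equation}\label{lower}
c>\frac{|N|^d}{|\Out(S)|}\ge\frac{|N|^d}{\ell}.
\end{equation}
In particular $c\ge8$.

Let $G_0$ be the kernel of $G\to F$. By Theorem~\ref{simple}(iii) the subgroup $S^{nk}$ of $F$ contains a copy of $(\Z/2)^c$. Its preimage in $G$ lies in $\D$, so $b_2(G_0)\ge2^c+1$ by Corollary~\ref{growth}(2). Corollary~\ref{growth}(3) then gives
$$b_2(H\cap G_0)\ge2^c.$$

Let $T$ be the image of $H$ in $F$. It is generated by $d$ elements, and $|H:H\cap G_0|=|T|$. By Lemma~\ref{basic}(3) we have
$$b_2(H\cap G_0)\le d\,|T|.$$
The group $N$ is generated by at most $\ell$ elements and $L$ embeds in $\Aut(N)$, so $\log_2|L|\le\ell^2$. Comparing the two estimates and using Lemma~\ref{count}(2) we obtain
$$c\le\log_2d+\ell^2+0.27\,\ell\,|N|^{d-0.59}.$$
Together with (\ref{lower}) this implies that
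$$1<\frac{\ell\log_2d+\ell^3}{|N|^d}+\frac{0.27\,\ell^2}{|N|^{0.59}}.$$

The right side decreases in $d$ for $d\ge2$. It also decreases in $|N|$ for $|N|\ge60$, because $\ln60>2/0.59$. For $d=2$ and $|N|=60$ the two summands are less than $0.06$ and $0.85$. This contradiction completes the proof.
\end{proof}

\section{Sharpness of the bound}\label{sharp}

In this section we show that the loss of one generator in Corollary~\ref{Cmain} occurs in arbitrarily large rank. The first example with a drop in rank is Reid's \cite{Re}, and further candidates are described in \cite[Section 4]{Sh}. The examples below are a routine construction, included for completeness.

\begin{proposition}
For every $g\ge1$ there is a closed orientable hyperbolic 3-manifold $M$ with a double cover $\widetilde M$ such that
$$d(\pi_1M)=\hd(\pi_1M)=2g+1\qquad\text{and}\qquad d(\pi_1\widetilde M)=\hd(\pi_1\widetilde M)=2g.$$
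\end{proposition}

\begin{proof}
Let $\Sigma$ be the surface of genus $g$ with one boundary component, and let $c_1,\dots,c_{2g}$ be a chain of curves that fills $\Sigma$. Let $\psi$ be the product of the third powers of the right Dehn twists about the $c_i$ with $i$ odd and the third powers of the left Dehn twists about the $c_i$ with $i$ even. It is pseudo-Anosov by \cite{Pe} and acts trivially on $H_1(\Sigma;\F_3)$.

The hyperelliptic involution $\iota$ that preserves the chain commutes with $\psi$ up to isotopy. So $\iota\psi$ is pseudo-Anosov and acts as $-1$ on $H_1(\Sigma;\F_3)$. Its mapping torus is hyperbolic, by Thurston's theorem. Its group is $\pi_1\Sigma\rtimes\langle t\rangle$, with peripheral subgroup $\langle t,\gamma\rangle$, where $\gamma$ is the class of $\partial\Sigma$.

Let $M$ be the Dehn filling along $t^2\gamma^k$, where $k$ is odd and so large that $M$ is hyperbolic. As $\gamma$ is null-homologous in $\Sigma$, the group $\pi_1M$ maps onto $(\Z/3)^{2g}\rtimes\Z/2$, where $\Z/2$ acts by inversion. This group has rank $2g+1$, and $\pi_1M$ is generated by $2g+1$ elements.

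The preimage of $(\Z/3)^{2g}$ has index two in $\pi_1M$ and is generated by $\pi_1\Sigma$ and $t^2=\gamma^{-k}$. So it is generated by $2g$ elements, and it maps onto $(\Z/3)^{2g}$.
\end{proof}

\begin{remark}
Theorem~\ref{main} fails for cocompact Kleinian groups with torsion. Let $G$ be the orientation preserving subgroup of the reflection group of the right-angled dodecahedron. It maps onto $(\Z/2)^{11}$. A proper colouring of the faces by the vectors $e_1$, $e_2$, $e_3$, $e_1+e_2+e_3$ of $\F_2^3$ defines a subgroup $H$ of index four in $G$, which is the fundamental group of a small cover. By the cell decomposition of Davis and Januszkiewicz \cite[Section 3]{DJ}, the group $H$ is generated by $12-3=9$ elements.
\end{remark}

\section{Free subgroups and volume}\label{free}

Shalen's motivation was that the absence of finite index subgroups of small rank has geometric consequences. These were previously derived from the dimension of $H_1(M;\F_p)$, see \cite{ACS,Sh}. By Corollary~\ref{Cmain} any finite quotient of large rank will do. Recall that a group is \textit{$k$-free} if all its subgroups of rank at most $k$ are free.

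\begin{corollary}
Let $M$ be a closed orientable hyperbolic 3-manifold and let $F$ be a finite quotient of $\pi_1M$. Then the following hold:
\begin{enumerate}
\item Every subgroup of $\pi_1M$ of rank at most $d(F)-2$ has infinite index.
\item If $d(F)\ge4$, then $\pi_1M$ is $2$-free and $\log3$ is a strong Margulis number for $M$.
\item If $d(F)\ge5$ and $\pi_1M$ contains no surface group of genus two, then $\pi_1M$ is $3$-free and $M$ has volume greater than $3.08$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is a restatement of Corollary~\ref{Cmain}.

(2) A two-generator subgroup of infinite index in $\pi_1M$ is free by \cite[Theorem VI.4.1]{JS}. So $\pi_1M$ is $2$-free by (1), and the second claim is \cite[Corollary 4.2]{ACS}.

(3) If $\pi_1M$ contains no surface group of genus two and all its subgroups of rank at most three have infinite index, then it is $3$-free by \cite[Proposition 7.3 and Remark 7.5]{ACCS}. A closed orientable hyperbolic 3-manifold with $3$-free fundamental group has volume greater than $3.08$ by \cite{ACS2}; see also \cite[Section 6]{Sh}.
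\end{proof}

\end{document}
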